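\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Sparsity of exceptions to the Kawaguchi--Silverman conjecture]{Sparsity of exceptions to the Kawaguchi--Silverman conjecture on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of a surface over a number field. The Kawaguchi--Silverman conjecture predicts that heights along a Zariski dense orbit grow at the rate given by the dynamical degree of $f$. We prove that the exceptions, if there are any, are sparse: after removing finitely many curves and finitely many grand orbits, those of bounded degree and height $\leq B$ number $O(B^{\eps})$.

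In particular, for a rational map of the plane that contracts no curve, the conjecture holds at $100\%$ of rational points.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\subset\C$ be a number field, $X\subset\P^M$ a smooth, projective, geometrically irreducible surface over $k$, and $f\colon X\dashrightarrow X$ a dominant rational map defined over $k$. Write $L$ for the hyperplane class, $H$ for the absolute multiplicative height, and $h=\max(1,\log H)$. The \emph{dynamical degree} of $f$ is
\[ \lambda=\lim_{n\to\infty}\big((f^n)^*L\cdot L\big)^{1/n}. \]
The topological degree of $f$ will be denoted by $\lambda_2$; it satisfies $\lambda_2\leq\lambda^2$.

Suppose that the orbit of $x\in X(\kbar)$ is well defined, meaning that it avoids the indeterminacy points of $f$, and that it is Zariski dense. Kawaguchi and Silverman \cite{KS} conjectured that
\begin{equation}\label{KSC}
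\lim_{n\to\infty}h(f^nx)^{1/n}=\lambda .
\end{equation}
We call such an $x$ \emph{exceptional} if \eqref{KSC} fails.

\begin{thm}\label{thm1}
Fix $\delta\geq1$ and $\eps>0$. There is a proper Zariski closed subset $Z\subset X$ with the following property. The number of exceptional points $x\notin Z$ with
\[ [k(x):k]\leq\delta,\qquad H(x)\leq B, \]
whose orbit meets no curve contracted by $f$, is $O(B^{\eps})$.
\end{thm}

Here $Z$ and the implied constant may depend on $X,f,k,\delta,\eps$. We assume nothing about $\lambda$ and $\lambda_2$, nothing about algebraic stability, and no case of the dynamical Mordell--Lang conjecture.

The map $f$ contracts only finitely many curves, and an orbit that meets one of them passes through its image point. So the last condition in the theorem discards finitely many grand orbits. (If one of those image points were exceptional, every point mapping to it would be exceptional too.)

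The counting in Theorem \ref{thm1} will come from a statement that holds in every dimension and involves no dynamics. Let $V\subset\P^M$ be an irreducible variety of dimension $r\geq1$, and $\phi\colon V\dashrightarrow\P^{M'}$ a rational map. We write $\deg(\phi|V)$ for the number of points of $V$ that lie on $r-1$ general hyperplanes of $\P^M$ and are sent by $\phi$ into a general hyperplane of $\P^{M'}$.

\begin{thm}\label{thm2}
Let $Y\subset\P^M$ be a projective variety over $k$. For each $n\geq0$ let $Y_n\subset Y$ be open, let $\phi_n\colon Y_n\to\P^{M_n}$ be a $k$-morphism, and let $w_n\geq1$ and $c_n\geq0$. For every $\eps>0$ there are $N$ and $A$ such that the points $y\in Y(k)\cap\bigcap_nY_n$ with
\begin{equation}\label{slowpts}
H(y)\leq B,\qquad h(\phi_n(y))\leq w_nh(y)+c_n\quad(0\leq n\leq N)
\end{equation}
lie on $O(B^{\eps})$ irreducible subvarieties $V\subset Y_{\kbar}$, each of which is a point or satisfies
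\begin{equation}\label{slowvar}
\deg(\phi_n|V)\leq Aw_n\quad\text{for all }n\geq0 .
\end{equation}
\end{thm}

For maps of the plane, Theorem \ref{thm1} has the following consequence. The number of points of $\P^2(\Q)$ of height at most $B$ has order $B^3$.

\begin{cor}\label{corplane}
Let $f\colon\P^2\dashrightarrow\P^2$ be a dominant rational map over $\Q$. Suppose that $f$ contracts no curve or, more generally, that none of the finitely many points to which it contracts a curve is exceptional. Then only $O(B^2)$ points of $\P^2(\Q)$ of height at most $B$ are exceptional.
\end{cor}

The upper bound $\limsup h(f^nx)^{1/n}\leq\lambda$ holds for every well-defined orbit, by a theorem of Matsuzawa \cite{Ma}. On surfaces, the conjecture was proved for morphisms by Matsuzawa, Sano and Shibata \cite{MSS}, and by Xie \cite{Xie} for a class of rational maps containing all birational ones. Matsuzawa and Wang \cite{MW} proved it when $\lambda_2<\lambda$ for orbits that meet each curve finitely often. They also showed \cite[Theorem E]{MW} that if $\lambda_2>\lambda$, then every Zariski dense orbit satisfies
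\begin{equation}\label{MWbound}
\liminf h(f^nx)^{1/n}\geq\lambda_2/\lambda .
\end{equation}
This settles the case $\lambda_2=\lambda^2$. In any dimension, Matsuzawa and Xie \cite{MX} construct a Zariski dense set of algebraic points with growth rate at least $\lambda-\eps$.

What is left is the range $\lambda\leq\lambda_2<\lambda^2$, where the general lower bound is strictly less than $\lambda$. We know of no earlier estimate for the number of exceptions for arbitrary rational maps in this range. \emph{We do not prove the conjecture itself}: our method bounds the number of exceptional points, but cannot rule out any individual one.

\subsection{Discussion of the proof}

The determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB} is strongest for varieties of large degree. Ellenberg, Lawrence and Venkatesh \cite{ELV} obtained bounds of the shape $B^\eps$ from it by lifting integral points to \'etale covers, on which subvarieties have large degree, and inducting on the dimension. The proof of Theorem \ref{thm2} uses their induction, with the graph of $\phi_n$ in place of the cover. If $V$ violates \eqref{slowvar}, then its graph has large degree compared with the heights of the points \eqref{slowpts} lying on it.

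This counts the points whose height grows slowly during the first $N$ steps. Most of our work concerns the other points: we must show that an orbit whose height has started to grow quickly does not slow down later. There is a recursive inequality for heights, of the kind used in \cite{MW,Xie,MX}, which propagates fast growth. It can fail on finitely many curves, however. An orbit may land on one of these at a time that is not bounded in terms of $B$, and such orbits cannot be counted directly.

The only curves that do harm are the \emph{slow} ones, on which the degrees of the iterates grow abnormally slowly. We study them through the eigenclass $\theta$ of Boucksom, Favre and Jonsson \cite{BFJ}. This class has self-intersection zero, and has a multiplicity $\theta_p\geq0$ at every point $p$ of every blow-up of $X$. The sum $\sum\theta_p^2$ always converges, and the argument divides according to whether $\sum\theta_p$ does.
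\begin{itemize}
\item If $\sum\theta_p=\infty$, then the relevant slow curves are preperiodic, so dense orbits miss them. Otherwise their iterates would be curves of bounded genus approximating $\theta$, and the orbifold Bogomolov--Miyaoka--Yau inequality forbids this (Proposition \ref{BMY}). Our use of that inequality is related to Miyaoka's bounds for the canonical degree of a curve \cite{Mi} and to Hirzebruch's for the multiple points of an arrangement \cite{Hi}.
\item If $\sum\theta_p<\infty$, then slow curves accumulate only at $\theta$. It follows that a dense orbit cannot reach one of the troublesome curves after a long period of fast growth (Lemma \ref{short}).
\end{itemize}

We mention three directions in which the result might be improved.
\begin{itemize}
\item The proof gives $Z=\emptyset$ when $\sum\theta_p=\infty$. Removing $Z$ in general would follow from a classification of slow curves; see \cite{SY} for related work on the degree growth of curves.
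\item In higher dimension Theorem \ref{thm2} and the recursive inequalities of \cite{Xie} remain available, but we have no substitute for the analysis of slow curves.
\item The integer $N$ comes from a Noetherian argument, so we obtain no explicit function in place of $B^\eps$.
\end{itemize}

\subsection{Notation}\label{notation}

We take $\kbar\subset\C$. Curves are closed and irreducible.

Let $U\subset X$ be the complement of the indeterminacy points of $f$ and of the curves contracted by $f$. Let $U_n$ be the open set of $x$ with $x,fx,\dots,f^{n-1}x\in U$. Thus $f^n\colon U_n\to X$ is a quasi-finite morphism. We put
\[ X^\circ=\bigcap_{n\geq1}U_n(\kbar). \]
All the points counted in Theorem \ref{thm1} lie in $X^\circ$.

A curve $C$ over $\kbar$ that meets $X^\circ$ is contracted by no iterate of $f$. We write $f^nC$ for the closure of $f^n(C\cap U_n)$. It is again a curve meeting $X^\circ$, and its geometric genus is at most that of $C$. We say that $C$ is \emph{preperiodic} if two of the curves $f^nC$ coincide. In that case no point of $C\cap X^\circ$ has a Zariski dense orbit.

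\section{Some results used in the proof}\label{tools}

\subsection*{Classes on blow-ups}

Let $\BB$ be the set of points of $X_\C$, including the infinitely near ones. For $p\in\BB$, let $e_p$ be the class of the total transform of the exceptional curve above $p$. The Picard--Manin space $\LL$ consists of the sums
\[ a=a_0-\sum_{p\in\BB}a_pe_p,\qquad a_0\in N^1(X_\C)_\R,\quad \sum a_p^2<\infty, \]
with the intersection form $a\cdot b=a_0\cdot b_0-\sum a_pb_p$. The classes with finitely many nonzero $a_p$ are the classes of $\R$-divisors on blow-ups of $X$, and are called \emph{Cartier}.

The form has signature $(1,\infty)$. Consequently, if $a^2\geq0$, $b^2=0$ and $a\cdot L=b\cdot L=1$, then
\begin{equation}\label{hodge}
a\cdot b\leq0\quad\Longrightarrow\quad a=b .
\end{equation}
Pullback of Cartier classes extends to a bounded operator $f^*$ on $\LL$, with $(f^n)^*=(f^*)^n$ and $f^*a\cdot f^*b=\lambda_2\,a\cdot b$. We write $L_n=(f^n)^*L$; this is a nef Cartier class.

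\begin{thm}[{Boucksom--Favre--Jonsson \cite[\S3]{BFJ}}]\label{BFJthm}
Suppose that $\lambda_2<\lambda^2$. There is a class $\theta\in\LL$ with
\[ f^*\theta=\lambda\theta,\qquad\theta^2=0,\qquad\theta\cdot L=1,\qquad\theta_p\geq0\ \ (p\in\BB), \]
such that $\lambda^{-n}L_n$ converges in $\LL$ to a positive multiple of $\theta$.
\end{thm}

It follows that $L_n\cdot L\asymp\lambda^n$, and that
\begin{equation}\label{thetaLn}
\theta\cdot L_n=\lambda^{-n}\,(f^n)^*\theta\cdot(f^n)^*L=(\lambda_2/\lambda)^n .
\end{equation}

For a curve $C\subset X_\C$, let $m_p(C)$ be the multiplicity at $p$ of its strict transform. It is at most $\deg C=C\cdot L$. For a Cartier class $a$, the number
\[ \langle C,a\rangle=a_0\cdot C-\sum_pa_pm_p(C) \]
is the degree of $a$ on the strict transform of $C$. In particular $\langle C,L_n\rangle=\deg(f^n|C)$.

We say that a sequence of curves $C_i$ \emph{converges} to $\gamma\in\LL$ if $[C_i]/\deg C_i\to\gamma_0$ and $m_p(C_i)/\deg C_i\to\gamma_p$ for each $p$. In that case $\langle C_i,a\rangle/\deg C_i\to\gamma\cdot a$ for each Cartier class $a$.

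\begin{lem}\label{limit}
Every infinite sequence of distinct curves has a subsequence converging to a class $\gamma\in\LL$ with $\gamma\cdot L=1$ and $\gamma^2\geq0$.
\end{lem}

\begin{proof}
The classes $[C_i]/\deg C_i$ and the numbers $m_p(C_i)/\deg C_i$ are bounded, and only countably many $p$ lie on two of the curves. So we may pass to a subsequence along which all of these have limits $\gamma_0,\gamma_p$. For $i\neq j$ and finite $\Sigma\subset\BB$, Noether's formula gives $C_i\cdot C_j\geq\sum_{p\in\Sigma}m_p(C_i)m_p(C_j)$. In the limit, $\gamma_0^2\geq\sum_{p\in\Sigma}\gamma_p^2$.
\end{proof}

\subsection*{Two inequalities on surfaces}

Let $S$ be a smooth projective complex surface. We write $e(S)$ for its topological Euler characteristic, $q(S)$ for its irregularity and $\varrho(S)$ for its Picard number.

\begin{lem}\label{langer}
Let $C\subset S$ be a curve of geometric genus $g$. Let $\alpha>0$ be a rational number such that $\alpha\mult_xC\leq1$ for all $x\in S$, and such that $K_S+\alpha C$ is big. Then
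\[ (K_S+\alpha C)^2\leq3e(S)+3\alpha(2g-2)+\frac34\,\alpha^2\sum_{x\in\Sing C}(\mult_xC)^2 . \]
\end{lem}

\begin{proof}
We use two results of Langer \cite{La}. The first is his Theorem 0.1: if $(S,\alpha C)$ is log canonical and a multiple of $K_S+\alpha C$ is effective, then
\[ \tfrac13(K_S+\alpha C)^2\leq e(S)-\alpha\,e(C\setminus\Sing C)+\sum_{x\in\Sing C}\big(e_{\mathrm{orb}}(x)-1\big), \]
where $e_{\mathrm{orb}}(x)$ is the local orbifold Euler number of the pair. The second is his bound
\[ e_{\mathrm{orb}}(x)\leq\big(1-\tfrac12\alpha\mult_xC\big)^2 \]
for a log canonical pair at a smooth point of the surface.

Our pair is log canonical, since $\alpha C$ has multiplicity at most $1$ everywhere. At most $\mult_xC$ branches of $C$ pass through $x$, so
\[ -e(C\setminus\Sing C)\leq2g-2+\sum_{x\in\Sing C}\mult_xC . \]
On substituting these bounds, the terms linear in $\mult_xC$ cancel.
\end{proof}

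\begin{lem}\label{mmp}
If $P$ is a nef and big $\Q$-divisor on $S$ and $K_S+P$ is not big, then $K_S\cdot P\leq\varrho(S)+4q(S)$.
\end{lem}

\begin{proof}
For $0<\eta<1$ the class $K_S+(1-\eta)P$ is not pseudoeffective. So it suffices to prove the bound for nef $P$ with $K_S+P$ not pseudoeffective. We induct on $\varrho(S)$. By the cone theorem, $K_S+P$ is negative on some $K_S$-negative extremal ray, and there are three cases.

If $S=\P^2$, then $K_S\cdot P\leq0$.

If the ray is spanned by the fibre $G$ of a $\P^1$-bundle, then $P\cdot G<2$. The class $-K_S+(2q(S)-2)G$ has square zero and is positive on $G$, so it is pseudoeffective. Hence $K_S\cdot P\leq(2q(S)-2)\,P\cdot G\leq4q(S)$.

Otherwise the ray is spanned by a $(-1)$-curve $E$, and $a=P\cdot E<1$. Let $\pi\colon S\to S'$ contract $E$, and let $P'=\pi_*P$, which is nef. Since $K_S+P=\pi^*(K_{S'}+P')+(1-a)E$, the class $K_{S'}+P'$ is not pseudoeffective. As $K_S\cdot P=K_{S'}\cdot P'+a$, we conclude by induction.
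\end{proof}

\subsection*{Heights}

We use the following standard facts; see \cite[Part B]{HS}.
\begin{itemize}
\item[(H1)] For a rational map $\phi$ between projective varieties, $h(\phi(x))\ll h(x)$ on the domain of definition of $\phi$.
\item[(H2)] The height attached to a big divisor is bounded below outside a proper closed subset.
\item[(H3)] Fix $n$ and a curve $C\subset X_{\kbar}$. If $y\in C\cap X^\circ$ and $h(y)\to\infty$, then $h(f^ny)/h(y)$ tends to $\deg(f^n|C)/\deg C$.
\end{itemize}

We also need Broberg's form of the determinant method \cite{Br}. For the fact that the constants depend on the variety only through its degree, see \cite[Lemma 2.4 and Theorem 2.6]{ELV}.

\begin{thm}[Broberg]\label{broberg}
Let $\Gamma\subset\P^{M'}$ be a geometrically irreducible closed subvariety over $k$, of dimension $r\geq1$ and degree $D$. For $T\geq1$, the points of $\Gamma(k)$ with $H\leq T$ lie on
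\[ O\big(T^{[k:\Q](r+2)/D^{1/r}}\big) \]
hypersurfaces of degree $O(1)$, none of which contains $\Gamma$. The implied constants depend only on $k$, $M'$ and $D$.
\end{thm}

\section{Reduction to Theorem \ref{thm2}}\label{reduction}

\subsection*{Deduction of Corollary \ref{corplane} from Theorem \ref{thm1}}

If the orbit of an exceptional point met a contracted curve, the image of that curve would be an exceptional point. So, under the hypothesis of the corollary, no exceptional orbit meets a contracted curve. Apply Theorem \ref{thm1} with $\delta=\eps=1$. A proper closed subset of $\P^2$ contains $O(B^2)$ rational points of height at most $B$, and the corollary follows.

\medskip

In the rest of this section we deduce Theorem \ref{thm1} from Theorem \ref{thm2}. By Matsuzawa's upper bound, an exceptional point has $\liminf h(f^nx)^{1/n}<\lambda$. There is no such point if $\lambda=1$, nor, by \eqref{MWbound}, if $\lambda_2=\lambda^2>1$. So we assume that $\lambda_2<\lambda^2$, and take $\theta$ as in Theorem \ref{BFJthm}.

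\subsection{Limits of curves of bounded genus}

\begin{prop}\label{BMY}
If a sequence of curves of bounded geometric genus converges to $\theta$, then $\sum_p\theta_p<\infty$.
\end{prop}

\begin{proof}
We may suppose that infinitely many $\theta_p$ are nonzero. Let $C$ run through the sequence, and write $d=\deg C$, $m_p=m_p(C)$, and $g$ for the geometric genus. Then $d\to\infty$. Indeed, if $d$ were constant along a subsequence, the numbers $d\theta_p$ would be integers with a convergent sum of squares.

\emph{Step 1: the multiplicities converge in $\ell^2$.} Put $u_p=m_p/d$ if $m_p\geq2$, and $u_p=0$ otherwise. Then $u_p\to\theta_p$ for each $p$. By the genus formula and the equality $\theta^2=0$,
\[ \frac1{d^2}\sum_pm_p(m_p-1)=\frac{C^2+K_X\cdot C+2-2g}{d^2}\longrightarrow\theta_0^2=\sum_p\theta_p^2 . \]
We have $m^2\leq2m(m-1)$ for $m\geq2$. Hence $\limsup\sum_{p\notin\Sigma}u_p^2\leq2\sum_{p\notin\Sigma}\theta_p^2$ for every finite $\Sigma\subset\BB$, and therefore
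\begin{equation}\label{l2}
\sum_p(u_p-\theta_p)^2\longrightarrow0 .
\end{equation}

\emph{Step 2: an inequality at each scale.} Fix a rational $t>0$ with $t\theta_p\neq1$ for all $p$. Let $\Sigma=\{p:t\theta_p>1\}$, a finite set, and put
\[ s(t)=\#\Sigma,\qquad\kappa(t)=K_X\cdot\theta_0+\sum_{p\in\Sigma}\theta_p . \]
We claim that
\begin{equation}\label{scale}
t\,\kappa(t)\leq2s(t)+c_X,
\end{equation}
where $c_X$ is the larger of $\frac12(3e(X)-K_X^2)$ and $\varrho(X)+4q(X)$.

Multiplicities of curves do not increase on passing to an infinitely near point, so the same is true of the $\theta_p$. We may therefore blow up exactly the points of $\Sigma$, obtaining a surface $S$. The class $\theta_S=\theta_0-\sum_{p\in\Sigma}\theta_pe_p$ satisfies
\[ K_S\cdot\theta_S=\kappa(t),\qquad\theta_S^2=\sum_{p\notin\Sigma}\theta_p^2>0 . \]
Let $C_S$ be the strict transform of $C$, and put $\alpha=t/d$. The class of $\alpha C_S$ tends to $t\theta_S$. So far enough along the sequence $C_S^2>0$, and $C_S$ is nef and big. Since $\sup_{p\notin\Sigma}t\theta_p<1$, it follows from \eqref{l2} that eventually $\alpha\mult_xC_S\leq1$ for all $x\in S$. It also follows from \eqref{l2} that
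\[ \limsup\ \alpha^2\sum_{x\in\Sing C_S}(\mult_xC_S)^2\leq t^2\theta_S^2 . \]

If $K_S+\alpha C_S$ is big infinitely often, then Lemma \ref{langer} gives in the limit
\[ K_S^2+2t\kappa(t)+t^2\theta_S^2\leq3e(S)+\tfrac34t^2\theta_S^2 . \]
Here we used that $\alpha g\to0$. As $3e(S)-K_S^2=3e(X)-K_X^2+4s(t)$, this implies \eqref{scale}. Otherwise Lemma \ref{mmp} applies to $P=\alpha C_S$ and gives $t\kappa(t)\leq s(t)+\varrho(X)+4q(X)$, which again implies \eqref{scale}.

\emph{Step 3: integration over the scales.} Consider the continuous, piecewise linear function
\[ \Psi(t)=t\,K_X\cdot\theta_0+\sum_p\max(t\theta_p-1,0)-\frac{c_X}2\qquad(t>0). \]
Away from its break points, $\Psi'=\kappa$ and $\Psi=t\kappa-s-c_X/2$. So \eqref{scale} says that $t\Psi'-2\Psi\geq0$, first for rational $t$ and then by continuity on each linear piece. Hence $\Psi(t)/t^2$ is nondecreasing.

On the other hand, $t^{-2}\max(t\theta_p-1,0)$ is at most $\theta_p^2$ and tends to $0$ as $t\to\infty$. By dominated convergence, $\Psi(t)/t^2\to0$. Thus $\Psi\leq0$ everywhere. Dividing by $t$ and letting $t\to\infty$, we obtain $\sum_p\theta_p\leq-K_X\cdot\theta_0$.
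\end{proof}

\subsection{A recursive inequality}

The next lemma is a case of the inequalities of \cite{MW,Xie}. On a surface the proof is short, so we give it.

\begin{lem}\label{recursion}
Let $1<\tau<\lambda$. For all large $m$ there are a constant $c'$ and finitely many curves such that every $y\in X^\circ$ outside these curves satisfies
\[ h(f^{2m}y)\geq3\tau^mh(f^my)-\lambda_2^mh(y)-c' . \]
\end{lem}

\begin{proof}
Work on a blow-up of $X$ on which $f^m$ and $f^{2m}$ are morphisms. The divisors $P=L_{2m}+\lambda_2^mL$ and $Q=\lceil3\tau^m\rceil L_m$ are nef, and
\[ P^2\geq2\lambda_2^m\,L_{2m}\cdot L,\qquad P\cdot Q=2\lambda_2^m\lceil3\tau^m\rceil\,L_m\cdot L . \]
Since $L_n\cdot L\asymp\lambda^n$, we have $P^2>2P\cdot Q$ for large $m$. By Siu's criterion \cite[Theorem 2.2.15]{Laz}, $P-Q$ is big. Now apply (H2).
\end{proof}

Fix $\rho$ with $\sqrt{\lambda_2}<\rho<\lambda$, and fix $m$ for which Lemma \ref{recursion} holds with $\tau=\rho$. Put
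\[ F=f^m,\qquad R=\rho^m,\qquad\Lambda=\lambda^m,\qquad\mu=(\lambda_2/\lambda)^m . \]
Then $\max(1,\mu)<R<\Lambda$. By (H1) there is $C_1\geq1$ with $h(Fy)\leq C_1h(y)$ for all $y\in X^\circ$.

\subsection{Slow curves}

For a curve $C$ meeting $X^\circ$, put $d_n(C)=\deg(F^n|C)=\langle C,L_{mn}\rangle$. If $C\dashrightarrow F^nC$ has degree $\nu$, then
\begin{equation}\label{projection}
d_{n+j}(C)=\nu\,d_j(F^nC)\qquad(j\geq0).
\end{equation}
We call a curve $C$ \emph{slow} if it meets $X^\circ$ and $d_n(C)/R^n$ is bounded. By \eqref{projection}, a curve meeting $X^\circ$ is slow if and only if its image under $F$ is.

\begin{lem}\label{totheta}
Let $R'<\Lambda$ and $A>0$. Let $C_i$ be an infinite sequence of distinct curves meeting $X^\circ$, with $d_n(C_i)\leq A(R')^n\deg C_i$ for all $i$ and $n$. Then a subsequence converges to $\theta$.
\end{lem}

\begin{proof}
A limit $\gamma$ given by Lemma \ref{limit} satisfies $\gamma\cdot L_{mn}\leq A(R')^n$ for all $n$. Dividing by $\Lambda^n$ and using Theorem \ref{BFJthm}, we get $\gamma\cdot\theta\leq0$. So $\gamma=\theta$ by \eqref{hodge}.
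\end{proof}

\begin{prop}\label{slowcurves}
\begin{itemize}
\item[(a)] If $\sum\theta_p=\infty$, then every slow curve is preperiodic.
\item[(b)] If $\sum\theta_p<\infty$, then for each $b\geq1$ and each $\beta>\mu^b$, only finitely many slow curves satisfy $d_b(C)\geq\beta\deg C$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $C$ be slow and not preperiodic, so that the curves $F^nC$ are distinct. Choose $R<R'<\Lambda$. The positive sequence $d_n(C)/(R')^n$ tends to $0$, so infinitely many of its terms are at least as large as all later terms. For such $n$, \eqref{projection} gives
\[ d_j(F^nC)\leq(R')^j\deg(F^nC)\qquad(j\geq0). \]
By Lemma \ref{totheta}, a subsequence of the $F^nC$ converges to $\theta$. These curves have bounded geometric genus, so $\sum\theta_p<\infty$ by Proposition \ref{BMY}.

(b) We first show that every slow curve satisfies
\begin{equation}\label{null}
\theta_0\cdot C-\sum_p\theta_pm_p(C)\leq0 .
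\end{equation}
Fix $n$. Take a blow-up $S$ of $X$ on which $F^n$ becomes a morphism $\widetilde F\colon S\to X$, and let $C_S$ be the strict transform of $C$, regarded as a Cartier class. Since $\theta_p\geq0$, the left side of \eqref{null} is at most $\theta\cdot C_S$.

For any $p$, the class $(F^n)^*e_p$ is represented on a blow-up of $S$ by an effective divisor lying over a single point of the target $X$. The pushforward of this divisor to $S$ is supported on curves contracted by $\widetilde F$, and $C_S$ is not one of these. So $(F^n)^*e_p\cdot C_S\geq0$. As $(F^n)^*$ is continuous on $\LL$, we get
\[ \Lambda^n\,\theta\cdot C_S=(F^n)^*\theta\cdot C_S\leq\widetilde F^*\theta_0\cdot C_S\leq A_0\,d_n(C), \]
where $A_0$ is any constant with $A_0L-\theta_0$ nef. Letting $n\to\infty$ proves \eqref{null}.

Now suppose that infinitely many slow curves satisfy $d_b(C)\geq\beta\deg C$, and let $\gamma$ be a limit of them as in Lemma \ref{limit}. Divide \eqref{null} by $\deg C$. Because $m_p(C)/\deg C\leq1$ and $\sum\theta_p<\infty$, we may pass to the limit term by term, and we find $\gamma\cdot\theta\leq0$. So $\gamma=\theta$ by \eqref{hodge}. But then $\beta\leq\theta\cdot L_{mb}=\mu^b$ by \eqref{thetaLn}, a contradiction.
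\end{proof}

\begin{lem}\label{fibration}
Suppose that, for some $A$, infinitely many slow curves satisfy $d_n(C)\leq AR^n$ for all $n\geq0$. Then $f$ has no exceptional point.
\end{lem}

\begin{proof}
These curves have degree at most $A$. By Lemma \ref{totheta} we can choose a sequence of distinct ones that have a common degree $d$ and a common numerical class, and that converge to $\theta$. The numbers $d\theta_p$ are then integers, so only finitely many are nonzero. Let $S$ be the blow-up of the corresponding points.

Far enough along the sequence, the strict transforms in $S$ have class $d\theta$. As $\theta^2=0$, they are pairwise disjoint. Three pairwise disjoint curves with proportional classes are supports of fibres of a morphism onto a smooth curve, with connected fibres \cite[Theorem 2.1]{To}. We thus obtain such a morphism $\pi\colon S\to T$ over $\kbar$, whose fibre class $G$ is a multiple of $\theta$.

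Since $f^*G\cdot G=0$, the map $\pi\circ f$ is constant on general fibres of $\pi$. So $\pi\circ f=\varphi\circ\pi$ for a morphism $\varphi\colon T\to T$, and $\deg\varphi=\lambda$ because $f^*G=\lambda G$.

Let $x$ have a well-defined, Zariski dense orbit. For large $n$ the points $t_n=\pi(f^nx)$ are defined, and they form an infinite $\varphi$-orbit. By Northcott's theorem their heights tend to infinity, so $h(t_{n+1})/h(t_n)\to\lambda$. Finally $h(f^nx)\gg h(t_n)$ by (H1), so $x$ is not exceptional.
\end{proof}

\subsection{Persistence of growth}

Call $y\in X^\circ$ \emph{rising} if $h(Fy)\geq R\,h(y)$.

\begin{lem}\label{persist}
There are constants $h_0,c>0$ and a finite set $\mathcal S$ of slow curves with the following property. For every rising $y$ with $h(y)\geq h_0$ there is $\ell\in\{0,1,\dots,\infty\}$ such that
\begin{equation}\label{growth}
h(F^{a+b}y)\geq cR^b\,h(F^ay)\qquad\text{for all integers }a,b\geq0\text{ with }a+b\leq\ell,
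\end{equation}
and such that either $\ell=\infty$ or $F^\ell y$ lies on a curve in $\mathcal S$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the finite set of curves in Lemma \ref{recursion}, for $\tau=\rho$ and our fixed $m$, and let $\mathcal S$ consist of the slow ones. We show that, for suitable $h_0$ and $J$:
\begin{quote}
$(*)$ If $y$ is rising, $h(y)\geq h_0$, and $y$ lies on no curve in $\mathcal S$, then for some $1\leq j\leq J$ the point $F^jy$ is rising and $h(F^jy)\geq R^jh(y)$.
\end{quote}

Suppose first that $y$ lies on no curve in $\mathcal C$. We have $\lambda_2^mh(y)\leq R^2h(y)\leq R\,h(Fy)$. So Lemma \ref{recursion} gives $h(F^2y)\geq2R\,h(Fy)-c'$, and $j=1$ works if $h_0$ is large.

Suppose next that $y\in C$ with $C\in\mathcal C\setminus\mathcal S$. By increasing $h_0$, we may assume that $h$ is unbounded on $C\cap X^\circ$. The sequence $a_n=d_n(C)/R^n$ is unbounded, and $a_{n+1}\leq C_1a_n$ by (H3). Let $j$ be least with $a_{j+1}>C_1a_0$. Then $j\geq1$ and $a_0<a_j<a_{j+1}$. By (H3), this $j$ works for all $y\in C\cap X^\circ$ of large height. This proves $(*)$.

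Now apply $(*)$ repeatedly, stopping if we reach a curve in $\mathcal S$. We obtain times $0=n_0<n_1<\cdots$, with gaps at most $J$, along which $h(F^{n_i}y)/R^{n_i}$ is nondecreasing. Let $\ell$ be the last of these times, or $\infty$ if there is none. Given $a$ and $b$, choose $n_i\in[a-J,a]$ and $n_{i'}\in[a+b,a+b+J]$. Then
\[ h(F^{a+b}y)\geq C_1^{-J}h(F^{n_{i'}}y)\geq C_1^{-J}R^bh(F^{n_i}y)\geq C_1^{-2J}R^bh(F^ay). \qedhere \]
\end{proof}

\begin{lem}\label{forever}
In Lemma \ref{persist}, if $y$ is exceptional, then $\ell<\infty$.
\end{lem}

\begin{proof}
The times $n$ at which $f^ny$ lies on a given curve $C$ have density zero. This is an easy case of the weak dynamical Mordell--Lang theorem \cite{BGT}. Indeed, suppose that for some $j\geq1$ both $f^ny$ and $f^{n+j}y$ lay on $C$ for infinitely many $n$. Then $f^jC=C$, and the orbit would not be dense. So the gaps between successive visits tend to infinity.

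Suppose that $\ell=\infty$, and let $\rho<\tau<\lambda$. Choose $b$ so large that Lemma \ref{recursion} holds for $\tau$ and $m'=bm$, and that
\[ c\rho^{m'}\geq1,\qquad c\rho^{m'}\tau^{m'}\geq\lambda_2^{m'} . \]
Put $\eta_n=h(f^{nm'}y)$. By \eqref{growth}, we have $\eta_n\to\infty$, and $\eta_{n+1}\geq c\rho^{m'}\eta_n\geq\eta_n$ for all $n$. In particular $\lambda_2^{m'}\eta_n\leq\tau^{m'}\eta_{n+1}$. Outside a set of $n$ of density zero, Lemma \ref{recursion} therefore gives
\[ \eta_{n+2}\geq2\tau^{m'}\eta_{n+1}-c'\geq\tau^{m'}\eta_{n+1} . \]
Hence $\liminf\eta_n^{1/(nm')}\geq\tau$, and by (H1) also $\liminf h(f^ny)^{1/n}\geq\tau$. As $\tau$ may be taken arbitrarily close to $\lambda$, the point $y$ is not exceptional.
\end{proof}

\begin{lem}\label{short}
There are $h_1$ and $\ell_1$ with the following property. If $y\in X^\circ$ is exceptional and rising, and $h(y)\geq h_1$, then $F^\ell y$ lies on a curve in $\mathcal S$ for some $\ell<\ell_1$. If $\sum\theta_p=\infty$, there is no such $y$.
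\end{lem}

\begin{proof}
Take $h_1\geq h_0$, and let $\ell$ be as in Lemma \ref{persist}. It is finite by Lemma \ref{forever}, so $F^\ell y$ lies on some $C\in\mathcal S$. If $\sum\theta_p=\infty$, then $C$ is preperiodic by Proposition \ref{slowcurves}(a). This is impossible, since the orbit of $y$ is dense.

Suppose that $\sum\theta_p<\infty$. Choose $b$ with $\frac12cR^b>\mu^b$. By Proposition \ref{slowcurves}(b), the slow curves $D$ with $d_b(D)\geq\frac12cR^b\deg D$ form a finite set $\mathcal F$. Put $\ell_1=\#\mathcal F+b$, and suppose that $\ell\geq\ell_1$.

The preimage of $C$ under $F^{\ell_1}\colon U_{m\ell_1}\to X$ is a divisor. Let $D$ be the closure of a component through $F^{\ell-\ell_1}y$. Then $F^{\ell_1}D=C$, so $D$ is slow, and $D$ belongs to a finite set of curves independent of $y$. For $0\leq i\leq\#\mathcal F$, the slow curve $F^iD$ contains the point $z_i=F^{\ell-\ell_1+i}y$. By \eqref{growth},
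\[ h(z_i)\geq c\,h_1,\qquad h(F^bz_i)\geq cR^bh(z_i). \]
If $h_1$ is large enough, (H3) now shows that $F^iD\in\mathcal F$ for all these $i$. Two of these curves must coincide. So $D$ is preperiodic, which again contradicts the density of the orbit.
\end{proof}

\subsection{Reduction of Theorem \ref{thm1} to Theorem \ref{thm2}}

We may assume that $f$ has an exceptional point, and it is enough to count points of degree exactly $\delta$ over $k$.

Let $Y=X^\delta/\mathfrak S_\delta$, embedded in projective space by Chow forms. Its hyperplane class pulls back to the sum of the classes $L$ on the factors of $X^\delta$. Let $Y_n\subset Y$ be the image of $(U_{mn})^\delta$, and let $\phi_n\colon Y_n\to Y$ be induced by $F^n$. The conjugates of a point $x\in X^\circ$ of degree $\delta$ define a point $[x]\in Y(k)\cap\bigcap_nY_n$, and
\begin{equation}\label{chow}
h(\phi_n[x])=\delta\,h(F^nx)+O(1)\qquad(n\geq0).
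\end{equation}

Say that $x\in X^\circ$ is \emph{quiet up to time $N$} if, for each $n<N$, the point $F^nx$ is not rising or has $h(F^nx)<h_1$. In that case $h(F^{n+1}x)\leq R\,h(F^nx)+C_1h_1$ for $n<N$. By \eqref{chow} there are constants $c_n$, independent of $x$ and $N$, such that
\[ h(\phi_n[x])\leq R^nh([x])+c_n\qquad(n\leq N). \]
Apply Theorem \ref{thm2} with $w_n=R^n$, with these $c_n$, and with $\eps/\delta$ in place of $\eps$. Let $N$ and $A$ be the resulting constants. Now let $x\in X^\circ$ be exceptional, of degree $\delta$, with $H(x)\leq B$.

\emph{Points that are not quiet up to time $N$.} Lemma \ref{short} applies to $F^nx$ for some $n<N$. So $F^ix$ lies on a curve in $\mathcal S$ for some $i<N+\ell_1$. This confines $x$ to a proper closed subset $Z_1$, independent of $B$.

\emph{Points that are quiet up to time $N$.} We have $H([x])\ll B^\delta$, so $[x]$ lies on one of $O(B^\eps)$ varieties $V$ as in Theorem \ref{thm2}. The preimage of $V$ in $X^\delta$ has at most $\delta!$ components $W$, each mapping onto $V$ with degree at most $\delta!$. The point $x$ lies on the first projection $W_1\subset X$ of one of them. The $W_1$ that are points account for $O(B^\eps)$ values of $x$.

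Suppose that $W_1$ has dimension $r_1\geq1$, and let $r=\dim W$. On a resolution of $W$ on which all the maps are morphisms, let $L^{(i)}$ and $P^{(i)}$ be the pullbacks of $L$ and $L_{mn}$ from the $i$th factor, and put $\Theta=\sum_iL^{(i)}$. All these classes are nef, so
\[ \delta!\,AR^n\geq\Big(\sum_iP^{(i)}\Big)\cdot\Theta^{r-1}\geq P^{(1)}\cdot(L^{(1)})^{r_1-1}\cdot\Theta^{r-r_1}\geq\deg(F^n|W_1). \]
The last inequality holds because a general fibre of $W\to W_1$ has $\Theta$-degree at least $1$. Since $\deg(F^n|X)\asymp\Lambda^n$, we cannot have $W_1=X$. So $W_1$ is a slow curve with $d_n(W_1)\leq\delta!\,AR^n$ for all $n\geq0$. By Lemma \ref{fibration} there are only finitely many such curves. Let $Z_2$ be their union.

Theorem \ref{thm1} holds with $Z$ the union of $Z_1$, $Z_2$ and their Galois conjugates. If $\sum\theta_p=\infty$, we may take $Z=\emptyset$: the first case does not occur, by Lemma \ref{short}, and no slow curve contains an exceptional point of $X^\circ$, by Proposition \ref{slowcurves}(a). \qed

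\section{Proof of Theorem \ref{thm2}}

We use the notation of Theorem \ref{thm2}, and write $E_N(B)$ for the set of points $y\in Y(k)\cap\bigcap_nY_n$ satisfying \eqref{slowpts}. It shrinks as $N$ grows. Subvarieties are closed, irreducible and defined over $\kbar$. Constants may depend on all the data in the theorem, but never on $B$, and they depend on a subvariety only through its dimension and degree. The structure of the induction is that of \cite[\S4]{ELV}.

\subsection{Finitely many maps suffice}

\begin{lem}\label{noether}
Given $r,d\geq1$ and $A>0$, there is $N$ with the following property. Let $V\subset Y_{\kbar}$ be a subvariety of dimension $r$ and degree at most $d$ that meets every $Y_n$. If $\deg(\phi_n|V)>Aw_n$ for some $n$, then this holds for some $n\leq N$.
\end{lem}

\begin{proof}
The subvarieties of dimension $r$ and degree at most $d$ have finitely many Hilbert polynomials \cite[Lemma 2.4(a)]{ELV}. So they are the geometric fibres $V_t$ of a flat projective family over a scheme $T$ of finite type. Let $T_n$ be the set of $t$ such that $V_t$ meets $Y_n$ and $\deg(\phi_n|V_t)>Aw_n$. As $T$ is Noetherian, it is enough to show that each $T_n$ is open.

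Let $j$ be the least integer greater than $Aw_n$. Let $\Pi$ parametrize the tuples consisting of $r-1$ hyperplanes in $\P^M$ and one hyperplane in $\P^{M_n}$. Such a tuple imposes $r$ equations on $V_t\cap Y_n$. Consider the scheme over $T\times\Pi$ parametrizing $j$ distinct smooth points of $V_t\cap Y_n$ at which these equations vanish transversally. By the Jacobian criterion it is \'etale over $T\times\Pi$, so its image in $T$ is open.

This image contains $T_n$, by Bertini's theorem. Conversely, if $t$ is in the image, then the equations have $j$ transverse solutions for a nonempty open set of tuples in $\Pi$, and so $t\in T_n$.
\end{proof}

\subsection{Counting on the graph}

\begin{lem}\label{step}
Given $r,d\geq1$ and $\eta>0$, there are $A$, $N$ and $d'$ with the following property. Let $V\subset Y_{\kbar}$ be a subvariety of dimension $r$ and degree at most $d$ that meets every $Y_n$ and does not satisfy \eqref{slowvar}. Then $V\cap E_N(B)$ is covered by $O(B^\eta)$ subvarieties of dimension less than $r$ and degree at most $d'$.
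\end{lem}

\begin{proof}
Choose $A$ so that $2[k:\Q](r+2)(A/2)^{-1/r}\leq\eta$, and take $N$ from Lemma \ref{noether}.

If $V$ is not defined over $k$, its $k$-points lie in its intersection with a different Galois conjugate, and we conclude by B\'ezout's theorem. So suppose that $V$ is defined over $k$. Choose $n\leq N$ with $\deg(\phi_n|V)>Aw_n$, and put $a=\lceil w_n\rceil\leq2w_n$. Using the Veronese and Segre maps, define the immersion
\[ \psi\colon V\cap Y_n\to\P^{M'},\qquad\psi(y)=y^{\otimes a}\otimes\phi_n(y). \]
The closure $\Gamma$ of its image is the closure of the graph of $\phi_n|_V$, embedded by $\mathcal O(a,1)$. Expanding the top self-intersection of $\mathcal O(a,1)$ and keeping one term, we find
\begin{equation}\label{bigdegree}
\deg\Gamma\geq a^{r-1}\deg(\phi_n|V)\geq\tfrac12Aa^r .
\end{equation}

We also need an upper bound. Cover $Y_n$ by finitely many open sets on each of which $\phi_n$ is given by a vector of forms. The degrees of these forms are bounded by some $e$, uniformly for $n\leq N$. Choose one of the open sets that meets $V$, and let $\mathbf P$ be the corresponding vector. Then $\psi$ is given generically by forms of degree at most $a+e$, so $\deg\Gamma\leq d(a+e)^r$. Thus $M'$ and $\deg\Gamma$ are bounded independently of $V$.

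For $y\in V\cap E_N(B)$ we have
\[ \log H(\psi(y))\leq a\,h(y)+h(\phi_n(y))\leq2a\log B+O(1). \]
By Theorem \ref{broberg}, \eqref{bigdegree} and the choice of $A$, the points $\psi(y)$ lie on $O(B^\eta)$ hypersurfaces $\{Q=0\}$ of bounded degree, none containing $\Gamma$. The factor $a$ in the height has cancelled against the factor $a$ in $(\deg\Gamma)^{1/r}$.

For each such $Q$, the form $Q'(y)=Q(y^{\otimes a}\otimes\mathbf P(y))$ has bounded degree and does not vanish identically on $V$. At every point of $V\cap Y_n$ the vector $\mathbf P(y)$ is either zero or represents $\phi_n(y)$. So $Q(\psi(y))=0$ implies $Q'(y)=0$. The components of the intersections $V\cap\{Q'=0\}$ therefore give the required covering.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm2}}

We may suppose that $\dim Y\geq1$. Put $\eta=\eps/\dim Y$. We prove the following for $r=\dim Y,\dots,1,0$ in turn.
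\begin{quote}
There are $N_r$, $A_r$ and $d_r$ such that $E_{N_r}(B)$ is covered by $O(B^{(\dim Y-r)\eta})$ subvarieties of degree at most $d_r$, each of which has dimension at most $r$ or satisfies \eqref{slowvar} with $A=A_r$.
\end{quote}
For $r=\dim Y$, take the components of $Y_{\kbar}$.

Suppose the statement holds for some $r\geq1$. Let $A,N,d'$ be given by Lemma \ref{step} for $r$, $d_r$ and $\eta$, and put
\[ N_{r-1}=\max(N_r,N),\qquad A_{r-1}=\max(A_r,A),\qquad d_{r-1}=\max(d_r,d'). \]
Discard the subvarieties in the covering that miss $E_{N_{r-1}}(B)$; the remaining ones meet every $Y_n$. Keep those that have dimension less than $r$, and those that satisfy \eqref{slowvar} with the constant $A_{r-1}$. Lemma \ref{step} applies to each of the others, and replaces it by $O(B^\eta)$ subvarieties of smaller dimension, with an implied constant independent of the subvariety. This gives the statement for $r-1$.

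The statement for $r=0$ is Theorem \ref{thm2}. \qed

\begin{thebibliography}{99}

\bibitem{BGT} J.~Bell, D.~Ghioca and T.~Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. 53 (2015).

\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989).

\bibitem{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. 141 (2008).

\bibitem{Br} N.~Broberg, \emph{A note on a paper by R.~Heath-Brown: ``The density of rational points on curves and surfaces''}, J. Reine Angew. Math. 571 (2004).

\bibitem{ELV} J.~S. Ellenberg, B.~Lawrence and A.~Venkatesh, \emph{Sparsity of integral points on moduli spaces of varieties}, Int. Math. Res. Not. (2023).

\bibitem{HB} D.~R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. 155 (2002).

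\bibitem{HS} M.~Hindry and J.~H. Silverman, \emph{Diophantine geometry: an introduction}, Springer, 2000.

\bibitem{Hi} F.~Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in Arithmetic and geometry, Vol.~II, Birkh\"auser, 1983.

\bibitem{KS} S.~Kawaguchi and J.~H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. 713 (2016).

\bibitem{La} A.~Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003).

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Ma} Y.~Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. 142 (2020).

\bibitem{MSS} Y.~Matsuzawa, K.~Sano and T.~Shibata, \emph{Arithmetic degrees and dynamical degrees of endomorphisms on surfaces}, Algebra Number Theory 12 (2018).

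\bibitem{MW} Y.~Matsuzawa and L.~Wang, \emph{Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps}, Trans. Amer. Math. Soc. (2024); arXiv:2212.05804.

\bibitem{MX} Y.~Matsuzawa and J.~Xie, \emph{Arithmetic degree and its application to Zariski dense orbit conjecture}, arXiv:2409.06160.

\bibitem{Mi} Y.~Miyaoka, \emph{The orbibundle Miyaoka--Yau--Sakai inequality and an effective Bogomolov--McQuillan theorem}, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem{SY} S.~Saleh and J.~W. Yap, \emph{Degree growth of iterates of curves and likely intersections}, arXiv:2609.20580.

\bibitem{To} B.~Totaro, \emph{The topology of smooth divisors and the arithmetic of abelian varieties}, Michigan Math. J. 48 (2000).

\bibitem{Xie} J.~Xie, \emph{Algebraic dynamics and recursive inequalities}, arXiv:2402.12678.

\end{thebibliography}

\end{document}
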